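\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Schr\"odinger-Poisson systems with charges of both signs]{Asymptotic completeness for Schr\"odinger-Poisson systems with charges of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
$$i\partial_t u_j+\frac{1}{2m_j}\Delta u_j=\sum_{k=1}^n c_{jk}\big(|x|^{-1}*|u_k|^2\big)u_j \quad\text{in }\R^3,\qquad j=1,\dots,n,$$
for data with finite energy and variance, without smallness or symmetry. We prove that all solutions are asymptotic in $H^1$ to free waves with a logarithmic phase correction if and only if the symmetric matrix $(c_{jk})$ is copositive, and that this happens exactly when there are no standing waves. In particular asymptotic completeness holds for a quantum plasma, $c_{jk}=q_jq_k$, with arbitrary masses and with charges of both signs. The Coulomb energy of a plasma controls only the net charge. We control each species by means of the entropy estimate
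$$\sup_{t\geq 1}\int_{\R^3}|u_j(t)|^2\log_+\big(t^3|u_j(t)|^2\big)dx<\infty .$$
We also show that a plasma is asymptotically free if and only if its limiting charge vanishes at almost every velocity.
\end{abstract}

\maketitle

This paper describes the long time behaviour of large solutions to the following system:
\begin{equation}\label{sys}
i\partial_t u_j+\frac{1}{2m_j}\Delta u_j=V_j[u]\,u_j,\qquad
V_j[u]=\sum_{k=1}^n c_{jk}\,|x|^{-1}*|u_k|^2,
\end{equation}
where $j=1,\dots,n$, $(t,x)\in\R\times\R^3$, $m_j>0$ and $c=(c_{jk})$ is a real symmetric matrix. The conserved energy is
\begin{equation}\label{energy}
E(u)=K(u)+W(u),\qquad K(u)=\sum_{j}\frac{1}{2m_j}\|\nabla u_j\|_2^2,
\end{equation}
$$W(u)=\frac12\sum_{j,k}c_{jk}\iint_{\R^3\times\R^3}\frac{|u_j(x)|^2|u_k(y)|^2}{|x-y|}dxdy .$$
The initial data are taken in
$$\Sigma=\big\{u\in H^1(\R^3;\C^n)\ :\ |x|u\in L^2\big\},$$
and by a solution we always mean the corresponding global solution in $C(\R;\Sigma)$. We write $\hat u(\xi)=(2\pi)^{-\frac32}\int e^{-ix\cdot\xi}u(x)dx$, $\langle f,g\rangle=\int f\bar g$ and $\log_+=\max\{\log,0\}$.

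The main example is
\begin{equation}\label{plasma}
c_{jk}=q_jq_k,\qquad q_j\in\R\setminus\{0\}.
\end{equation}
It is the mean field model of a quantum plasma made of $n$ species with masses $m_j$ and charges $q_j$. For $n=2$ and $q_1q_2<0$ it is known as the bipolar Schr\"odinger-Poisson system, and it describes electrons and ions, or electrons and holes. Our question is for which matrices $c$ every solution disperses with a definite asymptotic profile. When both signs are present one meets the following obstacles:
\begin{itemize}
\item the interaction is of \emph{long range} and the data are large, so the nonlinearity cannot be treated as a perturbation;
\item the potentials $V_j$ have \emph{no sign}, and different species attract each other;
\item the potential energy is \emph{degenerate}: for $q=(1,-1)$ it vanishes whenever $|u_1|=|u_2|$, however concentrated the two densities are. Thus Lions' inequality $\|u\|_3^3\leq C\|\nabla u\|_2W(u)^{\frac12}$, which holds for one repulsive species \cite{Lions}, has no counterpart.
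\end{itemize}

The classical route to scattering for large data in $\Sigma$ is due to Tsutsumi and Yajima \cite{TY}. One factors out the free dispersion, bounds the rescaled solution by the pseudo-conformal law, and compares its values at two different times. Hayashi and Tsutsumi \cite{HT} followed this route for Hartree equations with short range potentials. For one repulsive Coulomb species the pseudo-conformal law of \cite{GV} gives decay estimates, see \cite{DF}, \cite{HO}, \cite{IZL}, \cite{SS}, but free asymptotics are not to be expected, see \cite{G}.

Modified wave operators were constructed by Ginibre and Ozawa \cite{GO}. Modified scattering for small data was proved by Hayashi and Naumkin \cite{HN}, see also \cite{KP}, \cite{PX}, and by Hao, Hsiao and Li \cite{HHL} for the bipolar system. The work closest to ours is the recent paper of Xie \cite{X}. There $L^2$ modified scattering is proved for all data in $\Sigma$ in the case of \emph{one repulsive species}, also in presence of singular external potentials, by using the rescaled energy and a comparison with a frozen-field evolution. To our knowledge, for charges of both signs modified scattering was known only for small data.

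In order to state our results we need a definition. We say that a solution $u$ has \emph{modified scattering} if there exist functions $f_j$ with $(1+|y|)f_j\in L^2(\R^3)$ such that, setting
$$\Phi_j=V_j[f],\qquad \widehat{u_j^+}(\xi)=e^{\frac{3\pi i}{4}}m_j^{-\frac32}f_j\Big(\frac{\xi}{m_j}\Big),$$
we have for every $j$, as $t\to+\infty$,
\begin{equation}\label{phys}
\Big\|u_j(t,x)-t^{-\frac32}e^{\frac{im_j|x|^2}{2t}-i\Phi_j(\frac xt)\log t}f_j\Big(\frac xt\Big)\Big\|_{L^2}\to0,
\end{equation}
\begin{equation}\label{dollard}
\Big\|u_j(t)-e^{\frac{it\Delta}{2m_j}}e^{-i\Phi_j(-i\nabla/m_j)\log t}u_j^+\Big\|_{H^1}\to0 .
\end{equation}
The functions $\Phi_j$ are real and locally integrable, so the phase factors are unitary.

The first result holds for every coupling. It says that a solution can fail to scatter only if $tW(u(t))\to-\infty$.

\begin{thm}\label{main}
Let $u$ be a solution to \eqref{sys} such that
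\begin{equation}\label{hyp}
\limsup_{t\to+\infty}\,tW(u(t))\geq -L
\end{equation}
for some $L\in[0,\infty)$. Then $u$ has modified scattering, with $\|u_j^+\|_2=\|u_j(0)\|_2$ and $K(u^+)=E(u(0))$. Moreover the norm in \eqref{phys} is at most $C(\log t)^{-\frac12}$ for $t\geq2$, and
\begin{equation}\label{entu}
\int_{\R^3}|u_j(t)|^2\log_+\big(t^3|u_j(t)|^2\big)dx\leq C\qquad\forall\, t\geq1 .
\end{equation}
The constant $C$ depends only on $n$, $(m_j)$, $c$, $L$ and on a bound for $\|u(0)\|_\Sigma$.
\end{thm}

The second result characterizes the systems that are asymptotically complete. The matrix $c$ is called \emph{copositive} if $\sum_{j,k}c_{jk}a_ja_k\geq0$ whenever $a_1,\dots,a_n\geq0$.

\begin{thm}\label{char}
For any masses $m_j>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $c$ is copositive;
\item[(ii)] every solution to \eqref{sys} has modified scattering;
\item[(iii)] there is no solution of the form $u_j=e^{i\omega_jt}\varphi_j(x)$ with $\omega_j\in\R$ and $\varphi\in\Sigma\setminus\{0\}$.
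\end{itemize}
In this case every solution satisfies the estimates of Theorem \ref{main} with $L=0$. In particular all this holds for the plasma \eqref{plasma}.
\end{thm}

In a plasma the long range forces may cancel. The last result shows that zero total charge is not the relevant condition for this: the cancellation must take place velocity by velocity.

\begin{thm}\label{free}
Assume \eqref{plasma}. Let $u$ be a solution and let $f_j$ be its profiles. Then $e^{-\frac{it\Delta}{2m_j}}u_j(t)$ has a limit in $L^2$ as $t\to+\infty$ for every $j$ if and only if
$$\sum_j q_j|f_j(y)|^2=0\quad\text{for a.e. }y\in\R^3 .$$
\end{thm}

\begin{remark}
For $n=2$ copositivity means $c_{11},c_{22}\geq0$ and $c_{12}\geq-\sqrt{c_{11}c_{22}}$. Hence the bipolar system lies exactly on the boundary of the scattering region: any stronger attraction produces standing waves.
\end{remark}

\begin{remark}
The proofs are unchanged if each $u_j$ takes values in a separable Hilbert space, products such as $\bar u_j\nabla u_j$ being read as scalar products. Therefore mixed states of infinite rank are covered. Negative times follow by complex conjugation. We do not prove the pointwise decay $\|u(t)\|_\infty\leq Ct^{-\frac32}$, and we do not claim that the logarithmic rate is optimal.
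\end{remark}

We end the introduction with a comment on \eqref{entu}, which is the main point of the proof. The quantum kinetic energy controls both the velocity field and the Fisher information of the density, hence also the time derivative of its entropy. This mechanism is familiar in stochastic mechanics and in optimal transport, see \cite{C}, \cite{F}, \cite{AGS}. We apply it to the rescaled solution, for which the pseudo-conformal law makes the resulting bound integrable in time. We can then run the comparison of \cite{TY} against a \emph{bounded} test function, after removing the accumulated phase as in \cite{HN}. No coercivity of $W$ is needed. The argument does not apply to the classical multi-species Vlasov-Poisson system, whose kinetic energy does not control the Fisher information; see \cite{P} for its asymptotics under a decay assumption on the field.

\section{Proof of Theorem \ref{main}}

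For $t\geq1$ we define $v=(v_1,\dots,v_n)$ by
\begin{equation}\label{resc}
u_j(t,x)=t^{-\frac32}e^{\frac{im_j|x|^2}{2t}}v_j\Big(t,\frac xt\Big).
\end{equation}
A direct computation gives $W(v(t))=tW(u(t))$ and
\begin{equation}\label{veq}
i\partial_tv_j+\frac{1}{2m_jt^2}\Delta v_j=\frac1t\phi_jv_j,\qquad \phi_j(t)=V_j[v(t)].
\end{equation}
The proof rests on four propositions. The first one collects standard facts (see \cite{GV} for $n=1$), and we recall why they hold for systems.

\begin{prop}\label{cauchy}
For every $u(0)\in\Sigma$ there is a unique solution $u\in C(\R;\Sigma)$. It conserves $\|u_j\|_2$ and $E$. The quantities $\sup_t\|u(t)\|_{H^1}$ and $\|v(1)\|_{H^1}$ are bounded in terms of $\|u(0)\|_\Sigma$. Moreover
$$v\in C([1,\infty);\Sigma)\cap C^1([1,\infty);H^{-1}),\qquad \phi_j\in C([1,\infty);W^{1,\infty}),$$
and for $T\geq1$
\begin{equation}\label{pc}
\frac{K(v(T))}{T}+W(v(T))+\int_1^T\frac{K(v(t))}{t^2}dt=K(v(1))+W(v(1)).
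\end{equation}
\end{prop}

\noindent{\bf Proof.} By Hardy's inequality
\begin{equation}\label{hardy}
\begin{aligned}
\big\||x|^{-1}*(f\bar g)\big\|_\infty&\leq2\|\nabla f\|_2\|g\|_2,\\
\big\|\nabla\big(|x|^{-1}*(f\bar g)\big)\big\|_\infty&\leq4\|\nabla f\|_2\|\nabla g\|_2 .
\end{aligned}
\end{equation}
Hence $u\mapsto V_j[u]u_j$ is Lipschitz on bounded sets of $H^1$ and of $\Sigma$. Since $-\Delta V_j[u]=4\pi\sum_kc_{jk}|u_k|^2$ and $H^1\subset L^6$, the same is true in $H^2$, and
$$\|V_j[u]u_j\|_{H^2}\leq C\|u\|_{H^1}^2\|u\|_{H^2}.$$
The linear groups are bounded on $\Sigma$ for bounded times. So the contraction principle gives local existence and uniqueness, continuous dependence in $H^1$, and persistence of the $\Sigma$ and $H^2$ regularity as long as the $H^1$ norm stays bounded. The conservation laws follow by differentiation for $H^2$ solutions, and by approximation in general. By \eqref{hardy} we have $|W(u)|\leq C\|u\|_2^3\|\nabla u\|_2$. Thus the $H^1$ norm is uniformly bounded and the solution is global. Gronwall's lemma bounds $\|u(1)\|_\Sigma$, hence $\|v(1)\|_{H^1}$. The regularity of $v$ and $\phi_j$ follows from \eqref{resc}, \eqref{veq} and \eqref{hardy}.

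The same local theory applies to \eqref{veq}, so it is enough to prove \eqref{pc} for $H^2$ solutions. We pair \eqref{veq} with $\partial_tv_j$, take the real part and sum over $j$. Since $c$ is symmetric we get
$$\frac1{t^2}\frac{d}{dt}K(v)+\frac1t\frac{d}{dt}W(v)=0 .$$
This is the same as $\frac{d}{dt}\big(t^{-1}K(v)+W(v)\big)=-t^{-2}K(v)$.
\hfill$\Box$

\medskip
In the rest of this section we assume \eqref{hyp}, and $C$ denotes constants as in Theorem \ref{main}. We set
$$\kappa(t)=\frac1t\sum_j\|\nabla v_j(t)\|_2^2 .$$
We let $T\to\infty$ in \eqref{pc} along a sequence realizing the upper limit in \eqref{hyp}, and we obtain
\begin{equation}\label{action}
\int_1^\infty\kappa(t)\frac{dt}{t}\leq C .
\end{equation}

\begin{prop}[Entropy estimate]\label{entropy}
For every $j$ and $t\geq1$ we have
\begin{equation}\label{entv}
\int|v_j(t)|^2\log_+|v_j(t)|^2dy\leq C .
\end{equation}
In particular
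\begin{equation}\label{tail}
\int_{\{|v_j(t)|>M\}}|v_j(t)|^2dy\leq\frac{C}{\log M}\qquad\forall\,M>1 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} We fix $\chi\in C_0^\infty((1,\infty))$ with $0\leq\chi\leq1$, and we define $\beta$ on $[0,\infty)$ by
$$\beta''(r)=\frac{\chi(r)}{r},\qquad\beta(0)=\beta'(0)=0 .$$
The map $z\mapsto\beta'(|z|^2)z$ is smooth on $\C\simeq\R^2$, vanishes at $0$ and has bounded derivative. Hence it acts continuously on $H^1$, with linear growth. Let $\rho=|v_j|^2$. Since $v_j\in C(H^1)\cap C^1(H^{-1})$, mollification in $y$ justifies the chain rule
$$\frac{d}{dt}\int\beta(\rho)dy=2\re\big\langle\partial_tv_j,\beta'(\rho)v_j\big\rangle .$$
We insert \eqref{veq}. The potential is real, so it does not contribute, and
$$\frac{d}{dt}\int\beta(\rho)dy=\frac{1}{m_jt^2}\int\beta''(\rho)\,\nabla\rho\cdot\im(\bar v_j\nabla v_j)\,dy .$$
Next observe that
$$|\nabla\rho\cdot\im(\bar v_j\nabla v_j)|=2\,|\re(\bar v_j\nabla v_j)\cdot\im(\bar v_j\nabla v_j)|\leq\rho\,|\nabla v_j|^2 .$$
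Since $0\leq\rho\beta''(\rho)\leq1$ and $\beta(r)\leq r^2$, we deduce from \eqref{action} that
$$\int\beta(\rho(t))dy\leq\|v_j(1)\|_4^4+\frac1{m_j}\int_1^\infty\kappa(\tau)\frac{d\tau}{\tau}\leq C,$$
uniformly in $\chi$. When $\chi$ increases to $1$ on $(1,\infty)$, the function $\beta(r)$ increases to $r\log r-r+1$ for $r\geq1$. Monotone convergence and the conservation of $\|v_j\|_2$ give \eqref{entv}, and \eqref{tail} follows at once.
\hfill$\Box$

\medskip
We now remove the long range potential from \eqref{veq} by setting
$$\theta_j(t)=\int_1^t\phi_j(\tau)\frac{d\tau}{\tau},\qquad w_j(t)=e^{i\theta_j(t)}v_j(t).$$

\begin{prop}\label{strong}
For every $j$ there exists $w_j^+\in L^2$ such that
\begin{equation}\label{wconv}
\|w_j(t)-w_j^+\|_2\leq C(\log t)^{-\frac12}\qquad\forall\,t\geq16 .
\end{equation}
Moreover
\begin{equation}\label{fres}
\big\|\big(e^{\frac{i\Delta}{2m_jt}}-1\big)v_j(t)\big\|_2\leq C(\log t)^{-\frac12}\qquad\forall\,t\geq16 .
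\end{equation}
\end{prop}

\noindent{\bf Proof.} \emph{First step: growth of the phase.}

\smallskip
By \eqref{hardy} we have, for every $k$,
$$\big\|\nabla\big(|y|^{-1}*|v_k|^2\big)\big\|_2^2=4\pi\int\big(|y|^{-1}*|v_k|^2\big)|v_k|^2dy\leq8\pi\|v_k\|_2^3\|\nabla v_k\|_2 .$$
Hence $\|\nabla\phi_j(\tau)\|_2\leq C(\tau\kappa(\tau))^{\frac14}$. By H\"older's inequality and \eqref{action},
\begin{equation}\label{gradtheta}
\|\nabla\theta_j(t)\|_2\leq C\Big(\int_1^t\kappa(\tau)\frac{d\tau}{\tau}\Big)^{\frac14}\Big(\int_1^t\tau^{\frac13}\frac{d\tau}{\tau}\Big)^{\frac34}\leq Ct^{\frac14}.
\end{equation}

\smallskip
\noindent\emph{Second step: comparison of two times.}

\smallskip
We fix $s\geq2$ and we truncate $v_j(s)$ at height $s^{\frac18}$:
$$g_s=v_j(s)\min\Big\{1,\frac{s^{\frac18}}{|v_j(s)|}\Big\}.$$
The projection of $\C$ onto a closed disc is $1$-Lipschitz. Together with \eqref{tail} this gives
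\begin{equation}\label{trunc}
\|g_s\|_\infty\leq s^{\frac18},\qquad\|\nabla g_s\|_2^2\leq s\kappa(s),\qquad\|v_j(s)-g_s\|_2^2\leq\frac{C}{\log s}.
\end{equation}
For $t\geq s$ we put
$$\psi_s=e^{i\theta_j(s)}g_s,\qquad z_s(t)=e^{-i\theta_j(t)}\psi_s .$$
Then $z_s\in C^1([s,\infty);H^1)$ and $i\partial_tz_s=t^{-1}\phi_jz_s$. By \eqref{gradtheta} and \eqref{trunc},
\begin{equation}\label{gradz}
\|\nabla z_s(t)\|_2\leq(s\kappa(s))^{\frac12}+Cs^{\frac18}t^{\frac14}.
\end{equation}
When we differentiate $\langle w_j(t),\psi_s\rangle=\langle v_j(t),z_s(t)\rangle$ the two terms containing $\phi_j$ cancel, and we are left with
$$\frac{d}{dt}\langle w_j(t),\psi_s\rangle=-\frac{i}{2m_jt^2}\langle\nabla v_j(t),\nabla z_s(t)\rangle .$$
We introduce
$$b(s)=\int_s^\infty\kappa(\tau)^{\frac12}\Big(\frac s\tau\Big)^{\frac12}\frac{d\tau}{\tau}=\int_1^\infty\kappa(\lambda s)^{\frac12}\lambda^{-\frac32}d\lambda .$$
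Then \eqref{gradz}, the Cauchy-Schwarz inequality and \eqref{action} yield
\begin{equation}\label{pair}
\begin{aligned}
|\langle w_j(t)-w_j(s),\psi_s\rangle|&\leq C\kappa(s)^{\frac12}b(s)+Cs^{\frac18}\int_s^\infty\kappa(\tau)^{\frac12}\tau^{-\frac14}\frac{d\tau}{\tau}\\
&\leq C\kappa(s)^{\frac12}b(s)+Cs^{-\frac18}.
\end{aligned}
\end{equation}
Let $\delta=\|w_j(t)-w_j(s)\|_2$. Since $\|w_j(t)\|_2=\|w_j(s)\|_2$, we have
$$\begin{aligned}
\delta^2&=2\re\langle w_j(s)-w_j(t),w_j(s)\rangle\\
&\leq2|\langle w_j(t)-w_j(s),\psi_s\rangle|+2\delta\,\|v_j(s)-g_s\|_2 .
\end{aligned}$$
We absorb $\delta$ by Young's inequality and we use \eqref{trunc} and \eqref{pair}. This gives
\begin{equation}\label{two}
\|w_j(t)-w_j(s)\|_2^2\leq C\Big(\kappa(s)+b(s)^2+\frac1{\log s}\Big)\qquad\forall\,t\geq s\geq2 .
\end{equation}

\smallskip
\noindent\emph{Third step: choice of $s$.}

\smallskip
By Minkowski's inequality in $L^2([1,\infty),\frac{ds}{s})$ and by \eqref{action},
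$$\int_1^\infty\big(\kappa(s)+b(s)^2\big)\frac{ds}{s}\leq5\int_1^\infty\kappa(s)\frac{ds}{s}\leq C .$$
Hence for every $t\geq16$ there exists $s\in[t^{\frac14},t^{\frac12}]$ such that
$$\kappa(s)+b(s)^2\leq\frac{C}{\log t}.$$
With this $s$, \eqref{two} gives $\|w_j(t')-w_j(s)\|_2^2\leq C/\log t$ for all $t'\geq t$. Thus $w_j$ is Cauchy at infinity, and \eqref{wconv} holds.

With the same $s$, by \eqref{trunc} and \eqref{gradz},
$$\|v_j(t)-z_s(t)\|_2=\|w_j(t)-\psi_s\|_2\leq C(\log t)^{-\frac12},\qquad\|\nabla z_s(t)\|_2\leq Ct^{\frac5{16}}.$$
Since $|e^{ia}-1|\leq2|a|^{\frac12}$ for real $a$, Plancherel's identity gives
$$\big\|\big(e^{\frac{i\Delta}{2m_jt}}-1\big)z_s(t)\big\|_2\leq Ct^{-\frac12}\|\nabla z_s(t)\|_2\leq Ct^{-\frac3{16}},$$
and \eqref{fres} follows.
\hfill$\Box$

\medskip
The next proposition replaces the implicit phase $\theta_j$ by an explicit one.

\begin{prop}\label{phase}
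There exist $f_j\in L^2$ with $|f_j|=|w_j^+|$ such that, for $\Phi_j=V_j[f]$,
\begin{equation}\label{vconv}
\|v_j(t)-e^{-i\Phi_j\log t}f_j\|_2\leq C(\log t)^{-\frac12}\qquad\forall\,t\geq16 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} We set $\Phi_j=V_j[w^+]$. This depends only on the moduli $|w_k^+|$, so it will agree with $V_j[f]$. For every bounded real Lipschitz function $\zeta$, equation \eqref{veq} implies
\begin{equation}\label{cont}
\frac{d}{dt}\int\zeta|v_k|^2dy=\frac{1}{m_kt^2}\int\nabla\zeta\cdot\im(\bar v_k\nabla v_k)\,dy .
\end{equation}
Moreover, by \eqref{action} and the Cauchy-Schwarz inequality,
\begin{equation}\label{speed}
\int_t^\infty\|\nabla v_k(\tau)\|_2\frac{d\tau}{\tau^2}\leq Ct^{-\frac12}.
\end{equation}
By \eqref{wconv} we have $|v_k(t)|^2\to|w_k^+|^2$ in $L^1$. Therefore
$$\Big|\int\zeta\big(|v_k(t)|^2-|w_k^+|^2\big)dy\Big|\leq Ct^{-\frac12}\|\nabla\zeta\|_\infty\qquad\forall\,t\geq1 .$$
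Let $0\leq\eta\in L^1\cap L^\infty$. For fixed $t$ we choose
$$\zeta=|y|^{-1}*\big(\eta\,\operatorname{sign}(\phi_j(t)-\Phi_j)\big).$$
This function is bounded, and $\|\nabla\zeta\|_\infty\leq\|\eta\|_1+4\pi\|\eta\|_\infty$. We sum over $k$ with the coefficients $c_{jk}$, and by Fubini's theorem we get
$$\int\eta\,|\phi_j(t)-\Phi_j|\,dy\leq Ct^{-\frac12}(\|\eta\|_1+\|\eta\|_\infty).$$
Hence the integral
$$r_j(t)=\int_t^\infty\big(\phi_j(\tau)-\Phi_j\big)\frac{d\tau}{\tau}$$
converges absolutely for a.e. $y$, and
\begin{equation}\label{rem}
\int\eta\,|r_j(t)|\,dy\leq Ct^{-\frac12}(\|\eta\|_1+\|\eta\|_\infty).
\end{equation}
We define $f_j=e^{-ir_j(1)}w_j^+$. Since $\theta_j(t)=\Phi_j\log t+r_j(1)-r_j(t)$, we have
$$\|v_j(t)-e^{-i\Phi_j\log t}f_j\|_2\leq\|w_j(t)-w_j^+\|_2+\|(e^{ir_j(t)}-1)w_j^+\|_2 .$$
It remains to bound the last term. By Fatou's lemma $w_j^+$ satisfies \eqref{entv}, hence also \eqref{tail}. We use $|e^{ia}-1|^2\leq\min\{4,2|a|\}$, and we apply \eqref{rem} with $\eta=|w_j^+|^2\mathbf 1_{\{|w_j^+|\leq t^{1/8}\}}$. This gives
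$$\|(e^{ir_j(t)}-1)w_j^+\|_2^2\leq4\int_{\{|w_j^+|>t^{1/8}\}}|w_j^+|^2dy+Ct^{-\frac14}\leq\frac{C}{\log t}.$$
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
After the change of variables \eqref{resc}, estimate \eqref{entv} becomes \eqref{entu}. In the same way \eqref{vconv} becomes \eqref{phys} with the stated rate, the range $2\leq t\leq16$ being trivial. It also gives $\|u_j^+\|_2=\|f_j\|_2=\|u_j(0)\|_2$. We are left with the statements that involve the $H^1$ norm.

\smallskip
\noindent\emph{First step: $W(u(t))\to0$ and $t^{-1}\|\nabla v_j(t)\|_2\to0$.}

\smallskip
We split $u_j(t)$ according to whether $|u_j(t)|\leq t^{-\frac12}$ or not. The first part is bounded in $L^2$ and tends to zero in $L^\infty$. The second part is bounded in $L^6$, and it tends to zero in $L^2$ by \eqref{tail} with $M=t$. Hence $\|u_j(t)\|_{12/5}\to0$, and $W(u(t))\to0$ by the Hardy-Littlewood-Sobolev inequality. Then \eqref{pc} gives
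$$\frac{K(v(t))}{t^2}\leq\frac Ct-W(u(t))\to0 .$$

\smallskip
\noindent\emph{Second step: $yf_j\in L^2$ and $\|yv_j(t)\|_2\to\|yf_j\|_2$.}

\smallskip
Let $\gamma_R(y)=(|y|-R)_+$. We apply \eqref{cont} with $\zeta=\gamma^2$ and $\gamma=\min\{\gamma_R,N\}$, which gives
$$\Big|\frac{d}{dt}\|\gamma v_j\|_2^2\Big|\leq\frac{2}{m_jt^2}\|\gamma v_j\|_2\|\nabla v_j\|_2 .$$
We integrate, use \eqref{speed} and let $N\to\infty$. We obtain
$$\|\gamma_Rv_j(t)\|_2\leq\|\gamma_Rv_j(T)\|_2+CT^{-\frac12}\qquad\forall\,t\geq T\geq1 .$$
We have $|y|\leq2\gamma_R(y)$ for $|y|\geq2R$. By taking first $R$ and then $T$ large we get
$$\lim_{R\to\infty}\limsup_{t\to\infty}\int_{\{|y|\geq2R\}}|y|^2|v_j(t)|^2dy=0 .$$
Since $|v_j(t)|^2\to|f_j|^2$ in $L^1$, the claim of this step follows.

\smallskip
\noindent\emph{Third step: proof of \eqref{dollard}.}

\smallskip
By \eqref{resc} and the two previous steps,
\begin{equation}\label{norm}
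\|\nabla u_j(t)\|_2=\|t^{-1}\nabla v_j(t)+im_jy\,v_j(t)\|_2\to m_j\|yf_j\|_2=\|\nabla u_j^+\|_2 .
\end{equation}
In particular $K(u^+)=E(u(0))$. Next we set
$$h_j(t,y)=e^{-\frac{3\pi i}{4}}m_j^{\frac32}\,\big(e^{-\frac{it\Delta}{2m_j}}u_j(t)\big)^{\wedge}(m_jy).$$
The explicit kernel of the free propagator gives $h_j(t)=e^{\frac{i\Delta}{2m_jt}}v_j(t)$. Hence, by \eqref{fres} and \eqref{vconv},
$$e^{i\Phi_j\log t}h_j(t)\to f_j\quad\text{in }L^2 .$$
On the other hand $\|yh_j(t)\|_2=m_j^{-1}\|\nabla u_j(t)\|_2\to\|yf_j\|_2$ by \eqref{norm}. Therefore $ye^{i\Phi_j\log t}h_j(t)$ converges to $yf_j$ weakly in $L^2$, with convergence of the norms, and hence strongly. By Plancherel's identity these two strong limits are equivalent to \eqref{dollard}.
\hfill$\Box$

\section{Proof of Theorem \ref{char}}

We need two elementary propositions.

\begin{prop}\label{pos}
If $c$ is copositive, then $W(u)\geq0$ for every $u\in H^1$.
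\end{prop}

\noindent{\bf Proof.} We use the classical identity $|x|^{-2}*|x|^{-2}=\pi^3|x|^{-1}$ in $\R^3$. The functions $A_j=|x|^{-2}*|u_j|^2$ are nonnegative, they belong to $L^2$, and
$$W(u)=\frac{1}{2\pi^3}\int\sum_{j,k}c_{jk}A_j(x)A_k(x)\,dx\geq0 .$$
\hfill$\Box$

\begin{prop}\label{wave}
If $c$ is not copositive, then \eqref{sys} has a nonzero standing wave in $\Sigma$.
\end{prop}

\noindent{\bf Proof.} By a theorem of Lieb \cite{Lieb} and a rescaling, there is a positive, exponentially decaying $Q\in H^1(\R^3)$ such that
$$-\frac12\Delta Q+Q=\big(|x|^{-1}*Q^2\big)Q .$$
Let $a$ be a minimum point of $\sum_{j,k}c_{jk}a_ja_k$ on the simplex
$$\Big\{a\in[0,\infty)^n\ :\ \sum_j\frac{a_j}{m_j}=1\Big\}.$$
By assumption the minimum is a negative number $-\mu$. The Lagrange rule in the variables $a_j>0$ gives $\sum_kc_{jk}a_k=\lambda/m_j$ for these $j$. We multiply by $a_j$ and sum, and we find $\lambda=-\mu$. We set
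$$u_j(t,x)=\Big(\frac{a_j}{\mu}\Big)^{\frac12}e^{\frac{it}{m_j}}Q(x).$$
If $a_j>0$, then $V_j[u]=-m_j^{-1}|x|^{-1}*Q^2$, and the $j$-th equation in \eqref{sys} reduces to the equation for $Q$. If $a_j=0$, the $j$-th equation is trivial.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{char}.}
Assume (i). By Proposition \ref{pos} every solution satisfies \eqref{hyp} with $L=0$, so Theorem \ref{main} gives (ii) together with the estimates.

Assume (ii). By \eqref{phys} the $L^2$ norm of any solution on a fixed ball tends to zero. This excludes nonzero standing waves, so (iii) holds.

Finally (iii) implies (i) by Proposition \ref{wave}. The matrix \eqref{plasma} is copositive because its quadratic form is $(\sum_jq_ja_j)^2$.
\hfill$\Box$

\section{Proof of Theorem \ref{free}}

We set
$$\sigma=\sum_jq_j|f_j|^2\in L^1,\qquad\Phi=|y|^{-1}*\sigma,$$
so that $\Phi_j=q_j\Phi$. If $\sigma=0$, then the conclusion follows from \eqref{dollard}.

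Conversely, assume that $e^{-\frac{it\Delta}{2m_j}}u_j(t)$ converges in $L^2$ for every $j$. By \eqref{dollard} and Plancherel's identity, $e^{-iq_j\Phi\tau}f_j$ converges in $L^2$ as $\tau\to\infty$. For every $a\in\R$ we then have
$$\|(e^{-iq_j\Phi a}-1)f_j\|_2=\lim_{\tau\to\infty}\|e^{-iq_j\Phi(\tau+a)}f_j-e^{-iq_j\Phi\tau}f_j\|_2=0 .$$
Since $q_j\neq0$, by letting $a\to0$ along a sequence we get $\Phi f_j=0$ a.e. for every $j$. Hence $\sigma=0$ a.e. on the set $\{\Phi\neq0\}$.

We recall Kato's inequality \cite{K}: if $\Phi$ is real and $\Phi,\Delta\Phi\in L^1_{loc}$, then $\Delta|\Phi|\geq(\operatorname{sign}\Phi)\Delta\Phi$ in the sense of distributions, where $\operatorname{sign}0=0$. In our case $\Delta\Phi=-4\pi\sigma$, so the right hand side vanishes and $|\Phi|$ is subharmonic. Therefore, for a.e. $y$ and every $R>0$,
$$|\Phi(y)|\leq\frac{1}{|B_R|}\int_{B_R(y)}|\Phi|\,dz\leq\frac{3\|\sigma\|_1}{2R}.$$
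We let $R\to\infty$ and we get $\Phi=0$, hence $\sigma=0$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, {\sl Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel (2008).

\bibitem{C} E. A. Carlen, {\sl Conservative diffusions}, Comm. Math. Phys. 94 (1984), 293--315.

\bibitem{DF} J.-P. Dias, M. Figueira, {\sl Conservation laws and time decay for the solutions of some nonlinear Schr\"odinger-Hartree equations and systems}, J. Math. Anal. Appl. 84 (1981), 486--508.

\bibitem{F} H. F\"ollmer, {\sl Time reversal on Wiener space}, Lecture Notes in Math. 1158, Springer (1986), 119--129.

\bibitem{GO} J. Ginibre, T. Ozawa, {\sl Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\geq2$}, Comm. Math. Phys. 151 (1993), 619--645.

\bibitem{GV} J. Ginibre, G. Velo, {\sl On a class of nonlinear Schr\"odinger equations with nonlocal interaction}, Math. Z. 170 (1980), 109--136.

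\bibitem{G} R. T. Glassey, {\sl Asymptotic behavior of solutions to certain nonlinear Schr\"odinger-Hartree equations}, Comm. Math. Phys. 53 (1977), 9--18.

\bibitem{HHL} C. Hao, L. Hsiao, H. Li, {\sl Modified scattering for bipolar nonlinear Schr\"odinger-Poisson equations}, Math. Models Methods Appl. Sci. 14 (2004), 1481--1494.

\bibitem{HN} N. Hayashi, P. I. Naumkin, {\sl Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

\bibitem{HO} N. Hayashi, T. Ozawa, {\sl Time decay of solutions to the Cauchy problem for time-dependent Schr\"odinger-Hartree equations}, Comm. Math. Phys. 110 (1987), 467--478.

\bibitem{HT} N. Hayashi, Y. Tsutsumi, {\sl Scattering theory for Hartree type equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 187--213.

\bibitem{IZL} R. Illner, P. F. Zweifel, H. Lange, {\sl Global existence, uniqueness and asymptotic behaviour of solutions of the Wigner-Poisson and Schr\"odinger-Poisson systems}, Math. Methods Appl. Sci. 17 (1994), 349--376.

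\bibitem{KP} J. Kato, F. Pusateri, {\sl A new proof of long-range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations 24 (2011), 923--940.

\bibitem{K} T. Kato, {\sl Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{Lieb} E. H. Lieb, {\sl Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977), 93--105.

\bibitem{Lions} P.-L. Lions, {\sl Solutions of Hartree-Fock equations for Coulomb systems}, Comm. Math. Phys. 109 (1987), 33--97.

\bibitem{P} S. Pankavich, {\sl Asymptotic dynamics of dispersive, collisionless plasmas}, Comm. Math. Phys. 391 (2022), 455--493.

\bibitem{PX} B. Pausader, M. Xie, {\sl A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space}, arXiv:2610.21002 (2026).

\bibitem{SS} O. S\'anchez, J. Soler, {\sl Asymptotic decay estimates for the repulsive Schr\"odinger-Poisson system}, Math. Methods Appl. Sci. 27 (2004), 371--380.

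\bibitem{TY} Y. Tsutsumi, K. Yajima, {\sl The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984), 186--188.

\bibitem{X} M. Xie, {\sl Modified scattering for the 3D Hartree equation with singular external potentials}, arXiv:2610.32939 (2026).

\end{thebibliography}
\end{document}
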